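\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\title{Cut Vertices in Random Planar Maps via Tutte's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Drmota, Noy and Stufler that the number $X_n$ of cut vertices of a uniform planar map with $n$ edges satisfies $X_n/n\to c$ in probability and $\E X_n=cn+O(1)$, where $c=(5-\sqrt{17})/4$. The point is that one extra term in Tutte's equation keeps track of all cut vertices. Neither local limits nor the enumeration of $2$-connected maps are needed.
\end{abstract}

\maketitle

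\section{Introduction}

By a \emph{planar map} we mean a finite connected multigraph, loops allowed, drawn on the sphere without crossings and considered up to orientation-preserving homeomorphism. Our maps are \emph{rooted}: one half-edge is distinguished, and it determines the \emph{root edge} and the \emph{root vertex}. We also admit the map with one vertex and no edges. The \emph{degree} of a vertex is the number of half-edges at it, and a \emph{corner} is the sector between two consecutive half-edges.

Tutte~\cite{Tutte63} showed that the number of maps with $n$ edges is
\begin{equation}\label{eq:Mn}
M_n=\frac{2\cdot 3^n\,(2n)!}{n!\,(n+2)!}\sim\frac{2}{\sqrt\pi}\,n^{-5/2}\,12^n .
\end{equation}
We choose one of these maps uniformly at random and count its cut vertices. As in~\cite{DNS}, a vertex $v$ is a \emph{cut vertex} if the edges can be coloured with two colours so that $v$, and no other vertex, meets both colours. The following theorem is due to Drmota, Noy and Stufler~\cite[Thm.~1]{DNS}.

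\begin{theo}\label{th:main}
The number $X_n$ of cut vertices of a uniform planar map with $n$ edges satisfies
\[
\frac{X_n}{n}\overset{p}{\longrightarrow}c
\qquad\text{and}\qquad
\E X_n=cn+O(1),
\qquad\text{where}\quad c=\frac{5-\sqrt{17}}{4}.
\]
\end{theo}

Two arguments are given in~\cite{DNS}. The first obtains the convergence in probability from quenched local convergence~\cite{Stufler}, and finds $c$ by means of the giant $2$-connected block, the local limit of that block, and the limiting degree distribution. The second obtains the expectation from the block decomposition and the enumeration of $2$-connected maps with a marked vertex of given degree. Its extension to the second moment is only outlined.

Here both assertions are derived from a version of Tutte's equation in which cut vertices are marked (Section~\ref{sec:gf}). One differentiation gives a closed formula for the generating function of the expectations. The same equation then turns the estimate for the expectation into concentration, with no further explicit calculation (Section~\ref{sec:moments}). The only results we quote are Tutte's enumeration of all planar maps and the transfer theorem of singularity analysis. We do not address the central limit theorem conjectured in~\cite{DNS}.

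Several ingredients come from earlier work. The root edge decomposition is Tutte's~\cite{Tutte68}. The substitution~\eqref{eq:branch} below is dual to the classical relation between general and simple boundaries; see~\cite{BIPZ,BG}, and~\cite{BGF} for two boundaries. A probabilistic form of it is applied to the local limit in~\cite[Sec.~3]{DNS}, and the evaluation made there corresponds to our choice of $u_0$. Extra terms in Tutte's equation have been used to mark faces of a fixed degree~\cite{DP}, simple faces of a fixed degree~\cite{DNY}, and fixed patterns~\cite{DHW,Hainzl}. That line of work is the closest to ours in method, and it also expresses the series with a fixed root degree through the series of all maps. The kernel method and re-rooting are standard; compare~\cite[Sec.~4]{DNS} and~\cite{Liskovets}. What we add is equation~\eqref{eq:main}, which treats all degrees at once, and the deduction of Theorem~\ref{th:main} from it.

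\section{Generating Functions for Maps with Marked Cut Vertices}\label{sec:gf}

Let $M=M(z)=\sum_{n\ge0}M_nz^n$ and
\begin{equation}\label{eq:R}
R=R(z)=\frac{2}{1+\sqrt{1-12z}}=\sum_{n\ge0}\frac{n+2}{2}\,M_nz^n .
\end{equation}
The usual parametric form of Tutte's result~\eqref{eq:Mn} is $R=1+3zR^2$ and $M=R-zR^3$. We record it as
\begin{equation}\label{eq:param}
\frac1R=1-3zR,\qquad \frac MR=1-zR^2,\qquad \frac{M-1}{z}=R^2(3-R).
\end{equation}

Let $v$ be a vertex of a map. Remove the point $v$ from the drawn graph, keeping the interiors of the edges at $v$. Each connected component of the remainder, with $v$ put back, is called a \emph{branch} at $v$. Thus a loop at $v$ is a branch by itself, and $v$ is a cut vertex if and only if it has at least two branches. The number of branches at $v$ does not change when we contract a non-loop edge not incident with $v$, or when we glue on another map at a single vertex different from $v$. This accounts for the cut vertices in all decompositions below.

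Let
\[
F(u)=F(z,y,u)=\sum_{k\ge0}F_k(z,y)\,u^k
\]
be the generating function of all maps, where $z$ marks edges, $y$ marks cut vertices other than the root vertex, and $u$ marks the degree of the root vertex. Let $N(u)=\sum_{k\ge1}N_k(z,y)\,u^k$ be the contribution of the maps with exactly one branch at the root vertex. We put
\[
T(u)=uF(u),\qquad B(u,w)=zuw\,\frac{T(u)-T(w)}{u-w}=z\,\frac{T(u)-T(w)}{1/w-1/u}.
\]
These are power series in $z$ whose coefficients are polynomials in the other variables, so we may substitute such power series for $u$ and $w$. Since $T(u)=u+O(z)$, there is a unique series $u_0=u_0(z,y)=1+O(z)$ with
\[
T(u_0)=1 .
\]

\begin{lemma}\label{le:eq}
We have
\begin{align}
F(u)&=1+N(T(u)),\label{eq:branch}\\
F(u)&=1+zT(u)^2+yB(u,1)+(1-y)B(u,u_0).\label{eq:main}
\end{align}
Moreover, $B(u,u_0)$ is the contribution to $F(u)$ of the maps whose root edge is not a loop and leads to a vertex that is not a cut vertex.
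\end{lemma}

\begin{proof}
Consider a map with at least one edge, an end $v$ of its root edge, and the branch $b$ at $v$ that contains the root edge. Since $b\setminus\{v\}$ is connected, any two half-edges of $b$ at $v$ lie on a common cycle. Hence distinct corners of $b$ at $v$ lie in distinct faces of $b$, and each of the other branches at $v$ is attached within a single corner. The branches in one corner form a map, possibly without edges, which we root at its first half-edge in counterclockwise order. Conversely, inserting arbitrary maps into these corners leaves $b$ as the branch containing the root edge.

If $u$ marks the degree of $v$, then each half-edge of $b$ at $v$, together with the map in the following corner, contributes $uF(u)$. So passing from $b$ to the whole map amounts to the substitution $u\mapsto T(u)$. Taking for $v$ the root vertex proves~\eqref{eq:branch}.

We turn to~\eqref{eq:main}. The map without edges contributes $1$. If the root edge is a loop, then its two sides contain two arbitrary maps, which gives $zu^2F(u)^2=zT(u)^2$.

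Otherwise the root edge joins the root vertex, of degree $i+1$, to another vertex $v$, of degree $j+1$. List the other half-edges at the root vertex and then those at $v$, each time counterclockwise from the root edge. Contract the root edge, and take the first half-edge of the list (if any) as the new root. For given $i,j\ge0$ this is a bijection onto the maps with root degree $i+j$; its inverse splits the root vertex after the first $i$ half-edges. Let $w$ mark the degree of $v$, and give $v$ no weight $y$ for the moment. Then these maps are counted by
\[
z\sum_{i,j\ge0}F_{i+j}\,u^{i+1}w^{j+1}=B(u,w).
\]
Let $B^*(u,w)$ count those among them in which $v$ is not a cut vertex. All edges at the root vertex belong to the branch at $v$ that contains the root edge. Hence the substitution above, applied at $v$, gives $B(u,w)=B^*(u,T(w))$. In particular,
\[
B^*(u,1)=B^*(u,T(u_0))=B(u,u_0).
\]
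This is the last claim of the lemma. The maps in which $v$ is a cut vertex need one more factor $y$, so they contribute $y\bigl(B(u,1)-B(u,u_0)\bigr)$. Adding up the four contributions yields~\eqref{eq:main}.
\end{proof}

\section{A moment approach to cut vertices of planar maps}\label{sec:moments}

Theorem~\ref{th:main} will follow from two estimates. The first is its assertion about the mean.

\begin{lemma}\label{le:mean}
We have $\E X_n=cn+O(1)$.
\end{lemma}

The second involves the number $X_{n,k}$ of cut vertices of degree $k$ in the random map.

\begin{lemma}\label{le:cov}
For every fixed $k\ge1$ we have $\E[(X_n-cn)X_{n,k}]=O(n)$.
\end{lemma}

We prove Lemma~\ref{le:mean} in Sections~\ref{sec:explicit} and~\ref{sec:asympt}, and deduce Lemma~\ref{le:cov} from it in Section~\ref{sec:reroot}.

\subsection{The generating function of the expectations}\label{sec:explicit}

In this subsection and the next, all series are evaluated at $y=1$, after differentiation where $\partial_y$ appears. Define $S=S(z)$ by $zS=N(1)$. Both maps with one edge are counted by $N$, so $S(0)=2$.

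\begin{prop}\label{pr:E}
We have $S^2-S=R^2(3-R)$ and
\begin{equation}\label{eq:E}
\sum_{n\ge0}M_n\,\E[X_n]\,z^n=\frac{(R-1)S}{R+S}-zS .
\end{equation}
\end{prop}

\begin{proof}
For $y=1$ we have $T(1)=M$, and~\eqref{eq:main} is Tutte's equation
\begin{equation}\label{eq:tutte}
\frac{T(u)}{u}=1+zT(u)^2+z\,\frac{T(u)-M}{1-1/u}.
\end{equation}
We evaluate it at two points. By~\eqref{eq:branch} we have $1/u_0=F(u_0)=1+zS$. So for $u=u_0$ it reads $zS=z+(M-1)/S$, and~\eqref{eq:param} gives the equation for $S$.

Next define $u_1$ by $1/u_1=1-zR$, and write $t=T(u_1)$. For $u=u_1$ we get
\[
(1-zR)\,t=1+zt^2+\frac{t-M}{R}=zt^2+(1-3zR)\,t+zR^2,
\]
again by~\eqref{eq:param}. This says $z(t-R)^2=0$. Thus $T(u_1)=R$, and consequently
\[
B(u_1,1)=\frac{R-M}{R},\qquad B(u_1,u_0)=\frac{R-1}{R+S}.
\]

Now differentiate~\eqref{eq:main} with respect to $y$ at $y=1$. The derivative of $B(u,u_0)$ drops out because of the factor $1-y$, and we are left with
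\[
\left(\frac1u-2zT(u)-\frac{z}{1-1/u}\right)\partial_yT(u)
=B(u,1)-B(u,u_0)-\frac{z}{1-1/u}\,\partial_yF(1).
\]
At $u=u_1$ the bracket equals $1-3zR-1/R=0$. Hence the right hand side vanishes there, that is,
\[
\partial_yF(1)=R-M-\frac{R(R-1)}{R+S}.
\]
This series counts the cut vertices other than the root vertex. Adding $M-1-zS$, which counts the maps whose root vertex is a cut vertex, we obtain~\eqref{eq:E}.
\end{proof}

\begin{rem}
The series~\eqref{eq:E} starts with $8z^2+64z^3$, in agreement with a direct count. Its value at $z=1/12$ is $(11\sqrt{17}-37)/24$, as found in~\cite[Sec.~4.3]{DNS}.
\end{rem}

\subsection{Proving Lemma~\ref{le:mean} by singularity analysis}\label{sec:asympt}

We use the following case of the transfer theorem of Flajolet and Odlyzko~\cite[Thm.~VI.3]{FS}. If $f$ is analytic in a slit disc $\{|z|<\frac1{12}+\varepsilon\}\setminus[\frac1{12},\infty)$ and $f(z)=O(|1-12z|^{3/2})$ as $z\to\frac1{12}$ in this domain, then $[z^n]f=O(n^{-5/2}12^n)=O(M_n)$.

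By Proposition~\ref{pr:E} and $S(0)=2$, the first term on the right of~\eqref{eq:E} is $g(R(z))$, where
\[
g(r)=\frac{(r-1)\,s(r)}{r+s(r)},\qquad s(r)=\frac{1+\sqrt{1+4r^2(3-r)}}{2},
\]
with the principal square root. Let $|z|\le\frac1{12}$. The series $R^2(3-R)=(M-1)/z$ has non-negative coefficients, constant term $2$, and value $4$ at $\frac1{12}$. So its value at $z$ is within distance $2$ of $2$, and has non-negative real part. Hence $s$ is analytic at $R(z)$ and has positive real part there. By~\eqref{eq:R}, $R(z)$ has positive real part as well. Therefore $g$ is analytic at $R(z)$ for all $|z|\le\frac1{12}$, including at $R(\frac1{12})=2$. By compactness, $g(R(z))$ is analytic in a slit disc.

At $r=2$ the polynomial $r^2(3-r)$ has value $4$ and derivative $0$. So $s'(2)=0$, and $\sigma=s(2)=(1+\sqrt{17})/2$ satisfies $\sigma^2=\sigma+4$. It follows that
\[
g'(2)=\frac{\sigma(\sigma+1)}{(\sigma+2)^2}=\frac{2}{\sigma+2}=2c .
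\]
Since $R-2=-2\sqrt{1-12z}+O(|1-12z|)$, Taylor expansion of $g(r)-2cr$ at $r=2$ gives
\[
g(R)-2cR=\alpha+\beta\,(1-12z)+O\bigl(|1-12z|^{3/2}\bigr)
\]
with constants $\alpha$ and $\beta$. The transfer theorem and~\eqref{eq:R} now show that
\[
[z^n]\,g(R)=c\,(n+2)M_n+O(M_n).
\]
The remaining term $zS$ in~\eqref{eq:E} counts a set of maps, so its $n$th coefficient lies between $0$ and $M_n$. Division by $M_n$ proves Lemma~\ref{le:mean}.\qed

\subsection{Proving Lemma~\ref{le:cov} via re-rooting}\label{sec:reroot}

Call a power series in $z$ \emph{small} if its $n$th coefficient is $O(M_n)$. Small series form a ring. Indeed, by symmetry and~\eqref{eq:Mn},
\[
\sum_{j=0}^nM_jM_{n-j}\le2\sum_{j\le n/2}M_jM_{n-j}=O\Bigl(M_n\sum_{j\ge0}M_j12^{-j}\Bigr)=O(M_n).
\]
For $A\in\mathbb{R}[y][[z]]$ put
\[
DA=\bigl(\partial_yA-cz\,\partial_zA\bigr)\big|_{y=1},
\]
so that $D$ sends $z^ny^m$ to $(m-cn)z^n$. Call $A$ \emph{balanced} if both $A(z,1)$ and $DA$ are small. By the product rule, balanced series form a ring, too. This ring contains
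\begin{enumerate}
\item[(i)] all polynomials in $z$ and $y$;
\item[(ii)] the series $F(1)$, by Lemma~\ref{le:mean}, since ignoring the root vertex changes $X_n$ by at most $1$;
\item[(iii)] every series $(1-y)A$ with $A(z,1)$ small, since $D((1-y)A)=-A(z,1)$.
\end{enumerate}

We have $F_0=1$. For $k\ge1$, comparing the coefficients of $u^k$ in~\eqref{eq:main} and~\eqref{eq:branch} gives
\begin{align}
F_k&=z\sum_{i+j=k-2}F_iF_j+yz\Bigl(F(1)-\sum_{j\le k-2}F_j\Bigr)+(1-y)\,[u^k]B(u,u_0),\label{eq:Fk}\\
N_k&=F_k-\sum_{j=1}^{k-1}N_j\,[u^{k-j}]F(u)^j.\label{eq:Nk}
\end{align}
By Lemma~\ref{le:eq}, $[u^k]B(u,u_0)$ counts a set of maps, so it is small at $y=1$ and (iii) applies. By induction on $k$, \eqref{eq:Fk} shows that every $F_k$ is balanced, and then~\eqref{eq:Nk} shows that every $N_k$ is balanced.

The difference $F_k-N_k$ counts the maps whose root vertex is a cut vertex of degree $k$. Let $I_{n,k}$ be the indicator of this event for the random map. Then
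\[
\E[(X_n-1-cn)I_{n,k}]=\frac{[z^n]\,D(F_k-N_k)}{M_n}=O(1),
\]
and hence also $\E[(X_n-cn)I_{n,k}]=O(1)$.

Finally, consider the maps with $n$ edges and one marked half-edge, which may coincide with the root. A rooted map has no non-trivial automorphisms, so each map can be marked in exactly $2n$ ways. Exchanging the root and the mark is an involution on the marked maps that preserves the number of cut vertices. So the sum of $X_n-cn$ over the marked maps whose mark is at a cut vertex of degree $k$ equals the sum over those whose root is at such a vertex. Dividing by $M_n$, we get
\[
k\,\E[(X_n-cn)X_{n,k}]=2n\,\E[(X_n-cn)I_{n,k}]=O(n).
\]
This proves Lemma~\ref{le:cov}.\qed

\subsection{Proof of Theorem~\ref{th:main}}

In view of Lemma~\ref{le:mean}, only the convergence in probability remains. Fix an integer $K\ge1$. The degrees sum to $2n$, so $\sum_{k>K}X_{n,k}\le2n/K$. Cut vertices have degree at least $2$, so $0\le X_n\le n$ and $|X_n-cn|\le n$. By Lemmas~\ref{le:mean} and~\ref{le:cov},
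\[
\E\bigl[(X_n-cn)^2\bigr]=\sum_{k\ge1}\E[(X_n-cn)X_{n,k}]-cn\,\E[X_n-cn]\le C_K\,n+\frac{2n^2}{K}
\]
with a constant $C_K$ depending only on $K$. Thus $\limsup_{n\to\infty}\E[(X_n/n-c)^2]\le2/K$. As $K$ is arbitrary, $X_n/n$ tends to $c$ in $L^2$, and therefore in probability.\qed

\end{document}
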